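\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\As}{\mathscr A}
\newcommand{\Bs}{\mathscr B}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Ns}{\mathscr N}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Den}{\textup{(D)}}
\newcommand{\Poi}[1]{\textup{(P$_{#1}$)}}

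\title[Domains with a Universal Sobolev Extension Operator]{A Characterization of the Domains with a Universal Sobolev Extension Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded domain and $1<p<\infty$. We prove that $W^{s,p}(\Omega)=W^{s,p}(\R^n)|_\Omega$ for all real $s\ge0$ if and only if $\Omega$ has measure density and supports a scale-invariant $p$-Poincar\'e inequality. In that case one linear operator extends all $W^{s,q}(\Omega)$ with $s\ge0$ and $p\le q\le\infty$. This determines, in every dimension, the bounded domains on which Stein's extension theorem holds for exponents above $1$. The same conditions characterize the domains on which Besov-Triebel-Lizorkin-Morrey-type spaces of positive smoothness have equivalent norms via derivatives.

Once the exponent $1$ is included, no condition of this kind can work: the class of extension domains for all $W^{k,p}$, $1\le p\le\infty$, is not preserved by $C^1$ diffeomorphisms of the plane.
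\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. It is a \textit{$W^{s,p}$-extension domain} if every function in the Sobolev-Slobodeckij space $W^{s,p}(\Omega)$, whose norm is computed inside $\Omega$, is the restriction of a function in $W^{s,p}(\R^n)$.

For Lipschitz domains, Stein \cite{St} constructed a single linear extension operator
\begin{equation}\label{Eqn::Stein}
E:W^{k,p}(\Omega)\to W^{k,p}(\R^n),\qquad k=0,1,2,\dots,\quad 1\le p\le\infty.
\end{equation}
Jones \cite{Jo} treated the larger class of $(\eps,\delta)$-domains, with an operator depending on $k$, and showed that his condition is necessary for finitely connected planar domains. Rogers \cite{Ro} removed the dependence on $k$.

On Lipschitz domains, Rychkov's operator \cite{Ry} plays the same role for Besov and Triebel-Lizorkin spaces. Shi and Yao \cite{SY}, and then Yao \cite[Theorem 2]{Ya} for the Morrey-type spaces $\As\in\{\Bs,\Fs,\Ns\}$, deduced from it that
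\begin{equation}\label{Eqn::Der}
\|f\|_{\As^{s\tau}_{pq}(\Omega)}\approx\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{\As^{s-m,\tau}_{pq}(\Omega)}.
\end{equation}
These spaces are defined by restriction, and we read \eqref{Eqn::Der} as including the claim that either side is finite when the other is. For $\Fs^m_{p2}$ with $1<p<\infty$, it says exactly that $\Omega$ is a $W^{m,p}$-extension domain.

On which domains are \eqref{Eqn::Stein} and \eqref{Eqn::Der} true? We answer this for $p>1$ and, in \eqref{Eqn::Der}, for $s>m$, with no assumption on the topology or the boundary of $\Omega$. The answer involves two conditions, in which the constants $c,C,\Lambda$ depend on neither the ball nor the function:
\begin{gather}
|\Omega\cap B(x,r)|\ge cr^n,\qquad x\in\Omega,\ 0<r\le1;\tag{D}\\
\inf_{a\in\R}\fint_{\Omega\cap B(x,r)}|f-a|\le Cr\Big(\fint_{\Omega\cap B(x,\Lambda r)}|\nabla f|^p\Big)^{1/p},\qquad x\in\Omega,\ r>0,\ f\in W^{1,p}(\Omega).\tag{P$_p$}
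\end{gather}

\begin{thm}[Domains with a universal extension operator]\label{Thm::Main}
For a bounded domain $\Omega\subset\R^n$ and $1<p<\infty$, the following are equivalent:
\begin{enumerate}[(a)]
\item One linear extension operator is bounded $W^{s,q}(\Omega)\to W^{s,q}(\R^n)$ for all real $s\ge0$ and all $p\le q\le\infty$.
\item $\Omega$ is a $W^{s,p}$-extension domain for every $1\le s\le\max(1,n/p)$.
\item $\Omega$ is a $W^{1,q}$-extension domain for every $p\le q\le\max(p,n)$.
\item $\Omega$ satisfies \Den{} and \Poi{p}.
\end{enumerate}
The operator in \textup{(a)} can be chosen independently of $p$. Hence \eqref{Eqn::Stein} holds in the range $1<p\le\infty$ if and only if $\Omega$ satisfies \Den{} and \Poi{p} for every $p>1$.
\end{thm}

No uniformity of the extension constants is assumed in (b) or (c). One exponent is not enough in (c): for each $1<p_*<2$ there is a Jordan domain that is a $W^{1,q}$-extension domain exactly for $q<p_*$ \cite{KYZ}. For $p=2$, the theorem tells when the two usual definitions of the scale $(H^s(\Omega))_{s\ge0}$ agree.

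The same conditions govern \eqref{Eqn::Der}.

\begin{thm}[Domains with equivalent norms via derivatives]\label{Thm::Der}
Let $1<p_0<\infty$. A bounded domain satisfies \Den{} and \Poi{p_0} if and only if, for every $m\ge1$, \eqref{Eqn::Der} holds for $\Fs^m_{p_02}$ and for all $\As^{s\tau}_{pq}$ with
\[
s>m,\quad p_0\le p\le\infty,\quad0<q\le\infty,\quad0\le\tau\le1/p\qquad(p<\infty\text{ and }q\ge p_0\text{ if }\As=\Fs).
\]
On such a domain \eqref{Eqn::Der} holds in particular for $\Fs^s_{\infty q}$ with $s>m$ and $q\ge p_0$.
\end{thm}

In both theorems, necessity comes from the following fact.

\begin{thm}[A hyperbola of bad exponents]\label{Thm::Hyp}
Let $1<p<\infty$ and let $\Omega$ be a bounded $W^{1,p}$-extension domain on which \Poi{p} fails. Then there is a $p_*$ with $p<p_*\le n$ such that $\Omega$ is not a $W^{s,q}$-extension domain whenever $s\ge1$, $q>1$ and $sq=p_*$. For these $(s,q)$, even the functions in $C_c^\infty(\R^n)|_\Omega$ cannot be extended with a uniform bound.
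\end{thm}

Conditions \Den{} and \Poi{p} are bi-Lipschitz invariant. No condition with this invariance describes the extension domains for the full range $1\le p\le\infty$ that Jones considered.

\begin{thm}[The endpoint $p=1$]\label{Thm::End}
There are bounded domains $\Omega,\Omega'\subset\R^2$, both satisfying \Den{} and \Poi{1}, and a $C^1$ diffeomorphism of $\R^2$ taking $\Omega$ onto $\Omega'$, such that:
\begin{enumerate}[(i)]
\item $W^{k,p}(\Omega')$ has a bounded linear extension operator for every integer $k\ge1$ and every $1\le p\le\infty$.
\item The same holds for $\Omega$ if $k=1$ or $p>1$, but $\Omega$ is not a $W^{k,1}$-extension domain for any $k\ge2$.
\end{enumerate}
\end{thm}

By Jones' theorem this $\Omega$ is not an $(\eps,\delta)$-domain, so Theorem \ref{Thm::Main} covers domains that \cite{Jo,Ro} do not.

\begin{rem}
For $0<s<1$, Zhou \cite{Zh} showed that \Den{} alone characterizes extension. For non-integer $s>1$, extension on uniform domains is studied in \cite{Pr}. Characterizations for a single integer-order space are given in \cite{KRZ,SZ} for simply connected planar domains, and in analytic terms in \cite{HKT,MM}. Simultaneous extension of $L^q$ and $W^{1,p}$ is the subject of \cite{FKM}.

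In Theorem \ref{Thm::Main}, the first order implication (d)$\Rightarrow$(c) is known, see \cite{BS,KZ,LZ}, and its converse for $p\ge n$ goes back in substance to \cite{Ko}. Our contribution is the necessity of \Poi{p} for $p<n$, together with the statements of higher and fractional order. Theorem \ref{Thm::End} contrasts with the bi-Lipschitz invariance of planar $W^{1,1}$-extension domains \cite{GRZ}. See also \cite{GR} on \Poi{1} and first order extension.

Our operator combines local polynomial approximation on regular sets, as in \cite{Sh}, with the idea of kernels reproducing all polynomials \cite{St,Ry,Ro}. Testing with a small power of a distance is borrowed from the theory of Hardy inequalities, cf.\ \cite{KoZ}. Proposition \ref{Prop::Split}(iii) is akin to the bound on two-sided boundary points in \cite{GRT}.
\end{rem}

\section{Function Spaces and Notations}

Functions are real-valued. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $\Omega$ and on the fixed parameters, and $A\approx B$ if also $B\lesssim A$. We let $d(x)=\dist(x,\Omega)$, and $\M$ is the Hardy-Littlewood maximal operator. The polynomials of degree at most $k$ form $\Pc_k$, with $\Pc_{-1}=\{0\}$. We put $\eta_j(x)=2^{jn}(1+2^j|x|)^{-N}$, where $N$ is taken as large as needed.

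\begin{defn}
Let $U\subseteq\R^n$ be open and $s=k+\sigma$, with $k\in\Z_{\ge0}$ and $0\le\sigma<1$. Set $[f]_{s,p,U}=\|\nabla^kf\|_{L^p(U)}$ if $\sigma=0$, and
\[
[f]_{s,p,U}=\Big(\iint_{U\times U}\frac{|\nabla^kf(x)-\nabla^kf(y)|^p}{|x-y|^{n+\sigma p}}\,dx\,dy\Big)^{1/p}\quad\text{if }\sigma>0.
\]
For $p=\infty$ the latter is the H\"older seminorm. The norm of $W^{s,p}(U)$ is $\sum_{l\le k}\|\nabla^lf\|_{L^p(U)}+[f]_{s,p,U}$.
\end{defn}

\begin{defn}
We follow \cite{Ya}. Let $Q$ run over the dyadic cubes, with side length $\ell(Q)$, and let $j_Q=\max(0,-\log_2\ell(Q))$. For $\As=\Bs,\Fs,\Ns$ respectively, define $\|(g_j)_{j\ge0}\|_Y$ to be
\[
\sup_Q|Q|^{-\tau}\|(g_j)_{j\ge j_Q}\|_{\ell^q(L^p(Q))},\qquad
\sup_Q|Q|^{-\tau}\|(g_j)_{j\ge j_Q}\|_{L^p(Q;\ell^q)},\qquad
\Big\|\Big(\sup_Q|Q|^{-\tau}\|g_j\|_{L^p(Q)}\Big)_j\Big\|_{\ell^q}.
\]
Take an even $\hat\lambda_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let $\hat\lambda_j=\hat\lambda_0(2^{-j}\cdot)-\hat\lambda_0(2^{1-j}\cdot)$ for $j\ge1$. Then $\|F\|_{\As^{s\tau}_{pq}(\R^n)}=\|(2^{js}\lambda_j*F)_j\|_Y$, and $\As^{s\tau}_{pq}(\Omega)$ is the space of restrictions with the quotient norm. We omit $\tau$ when it is $0$.

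Throughout, $1<p\le\infty$, $0<q\le\infty$ and $0\le\tau\le1/p$ in these spaces, with $p<\infty$ and $q>1$ if $\As=\Fs$. An exponent $u$ is \textit{admissible} if $1\le u<p$, and also $u<q$ if $\As=\Fs$.
\end{defn}

\begin{defn}
For $f\in L^u(\Omega)$, $k\ge-1$ and $x\in\R^n$, let $\osc_0^{k,u}f=\|f\|_{L^u(\Omega)}\1_{\{d<2\}}$ and
\[
\osc^{k,u}_jf(x)=\inf_{P\in\Pc_k}\Big(2^{jn}\int_{\Omega\cap B(x,2^{-j})}|f-P|^u\Big)^{1/u},\qquad j\ge1.
\]
\end{defn}

\begin{rem}\label{Rmk::Known}
The proofs use the following published facts.
\begin{enumerate}[(i)]
\item On $\R^n$ we have $W^{s,p}=\Bs^s_{pp}$ for non-integer $s>0$, and, for $1<p<\infty$, $W^{k,p}=\Fs^k_{p2}$ and $\Fs^s_{\infty q}=\Fs^{s,1/p}_{pq}$. Also $\partial^\alpha$ maps $\As^{s\tau}_{pq}$ into $\As^{s-|\alpha|,\tau}_{pq}$. See \cite{Ya} and its references.
\item A $W^{1,p}$-extension domain with $p<\infty$ satisfies \Den{} \cite{HKT}. By the Lebesgue density theorem, \Den{} implies $|\partial\Omega|=0$.
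\item If a complete doubling metric measure space supports the $p$-Poincar\'e inequality for Lipschitz functions, with $p>1$, then it supports the $u$-Poincar\'e inequality for some $1\le u<p$ \cite{KZ}. After enlarging the dilation constant, the $L^1$ average on the left can be replaced by the $L^u$ average \cite[Theorem 5.1]{HK}.
\item (Remez inequality \cite{BG}) If $B$ is a ball, $A\subset B$ and $|A|\ge c|B|$, then $\sup_B|P|\le C(n,k,c)\fint_A|P|$ for $P\in\Pc_k$.
\end{enumerate}
By the open mapping theorem, extensions from an extension domain can be chosen with a uniform bound.
\end{rem}

\section{Proof of the Theorems}

\subsection{The extension operator}
In this subsection we assume only \Den.

\begin{lemma}\label{Lem::Seq}
Let $u$ be admissible, and put $g_j=0$ for $j<0$. Then for all $i\in\Z$,
\[
\big\|\big((\eta_j*|g_j|^u)^{1/u}\big)_j\big\|_Y\lesssim\|(g_j)_j\|_Y,\qquad\|(g_{j+i})_j\|_Y\le2^{n\tau\max(0,-i)}\|(g_j)_j\|_Y.
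\]
\end{lemma}
\begin{proof}
The second bound is clear if $i\ge0$ or $\As=\Ns$. Otherwise, replace $Q$ by its $|i|$-th dyadic ancestor.

For $\As=\Ns$ the first bound follows from Minkowski's inequality, since a translate of $Q$ is covered by $2^n$ dyadic cubes of the same size. In the other two cases, for $j\ge j_Q$ we have on $Q$
\[
(\eta_j*|g_j|^u)^{1/u}\lesssim\sum_{m\ge0}2^{-m(N-n)/u}\big(\M(\1_{2^{m+2}Q}|g_j|^u)\big)^{1/u}.
\]
Apply the Hardy-Littlewood or Fefferman-Stein inequality \cite{Gr}, and cover $2^{m+2}Q$ by $O(2^{mn})$ dyadic cubes of the size of $Q$. The resulting series converges for large $N$.
\end{proof}

Since $\|\cdot\|_Y^{\min(1,q)}$ is subadditive, these bounds may be summed over $i$ against geometrically decaying coefficients.

\begin{lemma}\label{Lem::Poly}
For $j\ge0$ and $z\in\Omega$ there are linear maps $P_{j,z}$ from $L^1(\Omega)$ to polynomials such that, for all $\alpha$ and $N$,
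\[
|\partial^\alpha P_{j,z}f(x)|\le C_N2^{j|\alpha|}\,\eta_j*(\1_\Omega|f|)(x),\qquad x\in B(z,2^{2-j}).
\]
Moreover $P_{j,z}$ is the identity on $\Pc_{M(j)}$, where $M(j)\ge0$ and $M(j)\to\infty$.
\end{lemma}
\begin{proof}
Rescale so that $z=0$ and $2^{-j}=1$. We will choose radii $4=R_0<R_1<\cdots$ independent of $j$ and $z$. Let $M=M(j)$ be the largest index with $R_M\le2^{j+2}$. For $m\le M$, let $\Pi_m$ be the orthogonal projection of $L^2(\Omega\cap B(0,R_m))$ onto $\Pc_m$. By \Den{} and the Remez inequality it extends to $L^1$, and
\[
\Pi_mf=\sum_{|\beta|\le m}c_\beta x^\beta\qquad\text{with}\qquad|c_\beta|\le C_mR_m^{-|\beta|-n}\int_{\Omega\cap B(0,R_m)}|f|.
\]
Let $D_0=I$, $D_m=(I-\Pi_0)\cdots(I-\Pi_{m-1})$ and $P_{j,z}=\sum_{m=0}^MD_m\Pi_m$. The operator $D_m$ annihilates $\Pc_{m-1}$. On polynomials $P_{j,z}=I-D_{M+1}$, so $P_{j,z}$ fixes $\Pc_M$. Also $D_m\Pi_mf=\sum_{|\beta|=m}c_\beta D_mx^\beta$, whence
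\[
\sup_\alpha\sup_{B(0,4)}|\partial^\alpha D_m\Pi_mf|\le A_mR_m^{-m-n}\int_{\Omega\cap B(0,R_m)}|f|,
\]
where $A_m$ depends on $R_0,\dots,R_{m-1}$ but not on $R_m$. For $m\ge1$ choose $R_m\ge\max(A_m,2R_{m-1})$. The estimate follows, because $\sum_mR_m^{-m}\1_{B(0,R_m)}(y)\le C_N(1+|y|)^{-N}$ for every $N$.
\end{proof}

Let $Z_j$ be a maximal $2^{-j}$-separated subset of $\Omega$. Take nonnegative $\varphi_{j,z}\in C_c^\infty(B(z,2^{2-j}))$, $z\in Z_j$, with sum $1$ on $\{d<2^{1-j}\}$. Take $\chi_j\in C_c^\infty(\{d<2^{1-j}\})$ equal to $1$ on $\{d\le2^{-j}\}$. We choose these functions with derivatives of order $l$ bounded by $C_l2^{jl}$. With $S_{-1}=0$, define
\begin{equation}\label{Eqn::E}
S_jf=\sum_{z\in Z_j}\varphi_{j,z}P_{j,z}f,\qquad\Delta_jf=\chi_j(S_jf-S_{j-1}f),\qquad Ef=\sum_{j\ge0}\Delta_jf.
\end{equation}

\begin{prop}\label{Prop::E}
Let $f\in L^p(\Omega)$, $1<p\le\infty$. Then $Ef|_\Omega=f$ and $\|Ef\|_{L^p}\lesssim\|f\|_{L^p(\Omega)}$. For $s>0$ and admissible $u$,
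\begin{align}
\|\nabla^kEf\|_{L^p(\R^n)}&\lesssim\big\|\sup_j2^{jk}\osc^{k-1,1}_jf\big\|_{L^p(\R^n)},&&k\ge1;\label{Eqn::EW}\\
\|Ef\|_{\As^{s\tau}_{pq}(\R^n)}&\lesssim\|(2^{js}\osc_j^{k,1}f)_j\|_Y,&&k\ge0;\label{Eqn::EA}\\
\|(2^{js}\osc_j^{k,u}f)_j\|_Y&\lesssim\|f\|_{\As^{s\tau}_{pq}(\Omega)},&&k\ge s+n\tau.\label{Eqn::Tr}
\end{align}
Moreover $\As^{s\tau}_{pq}(\Omega)\hookrightarrow L^p(\Omega)$, and $E$ is bounded on $W^{\sigma,p}$ for $0<\sigma<1$.
\end{prop}
\begin{proof}
Fix $k\ge0$ and $N>n+k$. Write $o_i=\osc_i^{k,1}f$ and $\omega_j=\sum_{i=0}^j2^{-(N-n)(j-i)}o_i$. We claim that whenever $d(x)<2^{1-j}$, some $\pi\in\Pc_k$ satisfies
\begin{equation}\label{Eqn::Sj}
|\partial^\alpha(S_jf-\pi)(x)|+|\partial^\alpha(S_{j-1}f-\pi)(x)|\le C_\alpha2^{j|\alpha|}\omega_j(x)\qquad\text{for all }\alpha.
\end{equation}
For $j$ in a bounded range take $\pi=0$. So assume $j\ge3$ and $M(j-1)\ge k$. For $1\le i\le j-2$ let $A_i=\Omega\cap B(x,2^{-i})$, and let $\pi_i\in\Pc_k$ be a best approximation of $f$ in $L^1(A_i)$. Put $A_0=\Omega$, $\pi_0=0$ and $\pi=\pi_{j-2}$. As $|A_l|\gtrsim2^{-ln}$, the Remez inequality gives $|\pi_l-\pi_{l-1}|\lesssim2^{k(l-i)}o_{l-1}(x)$ on $A_i$ for $i<l$. Hence
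\[
2^{in}\int_{A_i}|f-\pi|\lesssim\sum_{l=i}^j2^{k(l-i)}o_l(x).
\]
Summing over dyadic annuli we get $\eta_j*(\1_\Omega|f-\pi|)(x)\lesssim\omega_j(x)$. Now \eqref{Eqn::Sj} follows from Lemma \ref{Lem::Poly} applied to $f-\pi$. In particular,
\begin{equation}\label{Eqn::Delta}
|\partial^\alpha\Delta_jf|\lesssim2^{j|\alpha|}\omega_j\quad\text{on }\R^n.
\end{equation}

Let $E_J=\sum_{j\le J}\Delta_j$. If $i\le J$ is the largest index with $x\in\supp\chi_i$, then $E_Jf=S_{i-1}f+\Delta_if$ near $x$. Thus $|E_Jf|\lesssim\M(\1_\Omega f)$. On $\Omega$ we have $E_Jf=S_Jf$, which tends to $f$ at Lebesgue points. Off $\overline\Omega$ the series \eqref{Eqn::E} is locally finite. So $E_Jf\to Ef$ a.e.\ and in $L^1$, and the first two assertions hold. The same local formula, with \eqref{Eqn::Sj} and \eqref{Eqn::Delta} for $k-1$ in place of $k$, gives $|\nabla^kE_Jf|\lesssim\sup_j2^{jk}\osc_j^{k-1,1}f$. This proves \eqref{Eqn::EW}.

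For $l\ge1$ the function $\hat\lambda_l$ vanishes near the origin. Therefore \eqref{Eqn::Delta} gives $|\lambda_l*\Delta_jf|\lesssim2^{-L\max(0,l-j)}\eta_l*\omega_j$ for every $L$. Taking $L$ and $N-n$ larger than $s+n\tau$, and using $s>0$ for the terms $j\ge l$, we obtain \eqref{Eqn::EA} from Lemma \ref{Lem::Seq}.

Next let $F\in\As^{s\tau}_{pq}(\R^n)$, $f=F|_\Omega$ and $F_l=\lambda_l*F$. On unit cubes $\|F_l\|_{L^p}\lesssim2^{-ls}\|F\|$, which gives the embedding into $L^p(\Omega)$. Since $\tau\le1/p$, this also bounds the term $j=0$ of \eqref{Eqn::Tr}. For $j\ge1$, approximate each $F_l$ with $l\le j$ by its Taylor polynomial at $x$. As $\hat F_l$ is supported in $B(0,2^{l+1})$,
\[
\osc_j^{k,u}f\lesssim\sum_{l\le j}2^{-(k+1)(j-l)}\eta_l*|F_l|+\sum_{l>j}(\eta_j*|F_l|^u)^{1/u}.
\]
Lemma \ref{Lem::Seq} now gives \eqref{Eqn::Tr}.

Finally, by \Den{} we have for $j\ge1$
\[
\|\osc_j^{0,1}f\|_{L^p}^p\lesssim2^{jn}\iint_{y,z\in\Omega,\ |y-z|<2^{2-j}}|f(y)-f(z)|^p\,dy\,dz,
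\]
with the usual change if $p=\infty$. Multiply by $2^{j\sigma p}$, sum over $j$, and apply \eqref{Eqn::EA} to $\Bs^\sigma_{pp}$.
\end{proof}

\subsection{Sufficiency of the Poincar\'e inequality}
A polynomial vector field that approximates $\nabla f$ need not be a gradient, and $\Omega$ may have holes at all scales. The main point of the next lemma is that the curl of such a field is small nevertheless.

\begin{lemma}\label{Lem::Poi}
Assume \Den{} and \Poi{p_0}, where $1<p_0<\infty$. There are $1\le u<p_0$ and an integer $j_0$ such that for all $k\ge-1$ and $f\in W^{1,p_0}(\Omega)$,
\[
\osc_j^{k+1,u}f\le C_k2^{-j}\sum_{a=1}^n\osc_{j-j_0}^{k,u}\partial_af,\qquad j>j_0.
\]
\end{lemma}
\begin{proof}
Apply Remark \ref{Rmk::Known}(iii) to $\overline\Omega$ with Lebesgue measure. For some $u<p_0$ and $\Lambda$, and every ball $B\subset\R^n$ of radius $r$, we get
\begin{equation}\label{Eqn::uu}
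\inf_{a\in\R}\|f-a\|_{L^u(\Omega\cap B)}\lesssim r\|\nabla f\|_{L^u(\Omega\cap\Lambda B)}
\end{equation}
when $f$ is Lipschitz. For general $f\in W^{1,p_0}(\Omega)$ let $g=(\M(\1_\Omega|\nabla f|^{p_0}))^{1/p_0}$. Telescoping \Poi{p_0} gives $|f(x)-f(y)|\lesssim|x-y|(g(x)+g(y))$ at Lebesgue points. So $f$ agrees a.e.\ on $\{g\le t\}$ with a $Ct$-Lipschitz function $f_t$. Since $t^{p_0}|\{g>t\}|\to0$ as $t\to\infty$, we have $\nabla f_t\to\nabla f$ in $L^{p_0}(\Omega)$ and $f_t\to f$ a.e. Thus \eqref{Eqn::uu} holds for $f$. Fix $j_0$ with $2^{j_0}\ge\Lambda+4$. The case $k=-1$ is proved.

Let $k\ge0$. Rescale $B(x,2^{-j})$ to $B(0,1)$, which we may assume meets $\Omega$. Take $P\in(\Pc_k)^n$ and put $e=\|\nabla f-P\|_{L^u(\Omega\cap B(0,2^{j_0}))}$. After subtracting an element of $\Pc_{k+1}$ from $f$, we may assume that $P$ lies in a fixed complement of $\nabla\Pc_{k+1}$. On this complement $\kappa=\max_{a,b}\sup_{B(0,2)}|\partial_aP_b-\partial_bP_a|$ is a norm. By \eqref{Eqn::uu} it suffices to prove $\kappa\lesssim e$.

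By the Remez inequality there are indices $a,b$ and a cube $Q_0\subset B(0,3)$, centered in $\Omega$ and of side length $\approx1$, on which $\partial_aP_b-\partial_bP_a\gtrsim\kappa$. Fix a large integer $L$ and subdivide repeatedly into $L^n$ equal cubes. If each cube of the first $m$ generations had a child disjoint from $\Omega$, then $|\Omega\cap Q_0|\le(1-L^{-n})^m|Q_0|$. By \Den{} there is therefore a cube $Q\subset Q_0$ of side length $\rho\ge c(L)$ all of whose children meet $\Omega$.

Let $h=\rho/L$, and let $y_0,\dots,y_{4L}=y_0$ be the grid points around a two-dimensional face of $Q$ in the directions $a,b$. Put $B_i=B(y_i,2\sqrt nh)$, so that $|\Omega\cap B_i|\gtrsim h^n$. Let $m_i$ be the mean of $f(y)-P(y_i)\cdot(y-y_i)$ over $\Omega\cap B_i$. On $2\Lambda B_i$ the gradient of this function is at most $|\nabla f-P|+C\kappa h$. Hence \eqref{Eqn::uu} on $2B_i$ gives
\[
\Big|m_{i+1}-m_i-\int_{[y_i,y_{i+1}]}P\cdot dy\Big|\le C\kappa h^2+C_Le.
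\]
Summing around the face and using Green's theorem, we find $\kappa\rho^2\le C\kappa\rho^2/L+C_Le$, with $C$ independent of $L$. A large $L$ gives $\kappa\lesssim e$.
\end{proof}

\begin{prop}\label{Prop::Suff}
Assume \Den{} and \Poi{p_0}, where $1<p_0<\infty$. Then $E$ is bounded on $W^{s,p}$ for all $s\ge0$ and $p_0\le p\le\infty$, and \eqref{Eqn::Der} holds in all cases listed in Theorem \ref{Thm::Der}.
\end{prop}
\begin{proof}
The exponent $u$ of Lemma \ref{Lem::Poi} is admissible for all these spaces. For $j$ in a bounded range, $\osc_j^{k,u}f\lesssim\|f\|_{L^p(\Omega)}\1_{\{d<2\}}$. For $j>kj_0$, applying Lemma \ref{Lem::Poi} $k$ times gives $2^{jk}\osc_j^{k-1,u}f\lesssim(\M(\1_\Omega|\nabla^kf|^u))^{1/u}$. So \eqref{Eqn::EW} shows that $E$ is bounded on $W^{k,p}$. This includes \eqref{Eqn::Der} for $\Fs^m_{p_02}$.

For $s>1$, use \eqref{Eqn::EA}, Lemma \ref{Lem::Poi}, the shift bound of Lemma \ref{Lem::Seq}, and \eqref{Eqn::Tr}, in this order and with a large $k$. We get
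\begin{equation}\label{Eqn::Lift}
\|Ef\|_{\As^{s\tau}_{pq}(\R^n)}\lesssim\|f\|_{L^p(\Omega)}+\sum_a\|\partial_af\|_{\As^{s-1,\tau}_{pq}(\Omega)}.
\end{equation}
Iterating gives ``$\lesssim$'' in \eqref{Eqn::Der} for $s>m$. The reverse inequality holds on every open set, by Remark \ref{Rmk::Known}(i).

Lastly, let $f\in W^{k+\sigma,p}(\Omega)$ with $0<\sigma<1$. Then $\nabla^kf\in\Bs^\sigma_{pp}(\Omega)$ by Proposition \ref{Prop::E}, and $k$ applications of \eqref{Eqn::Lift} bound $Ef$ in $\Bs^{k+\sigma}_{pp}(\R^n)$.
\end{proof}

\subsection{Necessity of the Poincar\'e inequality}
Until the end of the proof of Theorem \ref{Thm::Hyp}, $\Omega$ is a $W^{1,p}$-extension domain with $1<p<\infty$. Thus \Den{} holds. Moreover, on each rescaled domain $\tilde\Omega=(\Omega-x)/r$ with $r\le1$, every $w$ has an extension $W$ with
\begin{equation}\label{Eqn::Scale}
\|\nabla W\|_{L^p(\R^n)}\lesssim\|\nabla w\|_{L^p(\tilde\Omega)}+r\|w\|_{L^p(\tilde\Omega)}.
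\end{equation}

\begin{lemma}\label{Lem::Clear}
There is a $c_0>0$ with the following property. If $B$ has radius $r\le1$ and $v\in W^{1,p}(\Omega)$ satisfies $|\{v>0\}\cap2B|\le c_0r^n$, then
\[
|\{v>t\}\cap B|\le(r/t)^p\int_{\Omega\cap2B}|\nabla v|^p\qquad\text{for all }t>0.
\]
\end{lemma}
\begin{proof}
This is De Giorgi's iteration. Rescale to $r=t=1$, assume that $B$ meets $\Omega$, and let $n'=n/(n-1)$. By \eqref{Eqn::Scale}, \Den{} and the Sobolev inequality on $2B$, we have $\|w\|_{L^{n'p}(\Omega\cap2B)}\lesssim\|w\|_{W^{1,p}(\Omega)}$. Put
\[
G=\int_{\Omega\cap2B}|\nabla v|^p,\qquad B_l=(1+2^{-l})B,\qquad m_l=|\{v>1-2^{-l}\}\cap B_l|.
\]
Take $w=\psi_l\min(1,2^{l+1}(v-1+2^{-l})_+)$, where $\psi_l$ is a standard cutoff between $B_{l+1}$ and $B_l$. We get $m_{l+1}\le(C2^{lp}(m_l+G))^{n'}$. If the conclusion fails, then $\inf_lm_l>G$, so $m_{l+1}\le(2C2^{lp}m_l)^{n'}$. For $m_0\le c_0$ small this forces $m_l\to0$, a contradiction.
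\end{proof}

We decrease $c_0$ so that $|\Omega\cap B(x,2r)|>2c_0r^n$ for $x\in\Omega$ and $r\le1$. We now show that if \Poi{p} fails, then a blow-up of $\Omega$ splits into two thick pieces that are rarely close to each other.

\begin{prop}\label{Prop::Split}
Suppose \Poi{p} fails. Then there are rescalings $\Omega_i=(\Omega-x_i)/r_i$ with $r_i\to0$, and functions $w_0,w_1\ge0$ with nonempty supports $X_0,X_1$, such that:
\begin{enumerate}[(i)]
\item $\1_{\Omega_i}\to w_0+w_1$ weak-$*$ in $L^\infty$, and a compact set disjoint from $X_0\cup X_1$ misses $\Omega_i$ for large $i$.
\item $\int_{B(x,r)}w_\nu\gtrsim r^n$ for $\nu=0,1$, all $x\in X_\nu$ and all $r>0$.
\item The function $\delta=\dist(\cdot,X_0)+\dist(\cdot,X_1)$ satisfies $\fint_B\delta^{-p}\lesssim r^{-p}$ for every ball $B$ of radius $r$.
\end{enumerate}
\end{prop}
\begin{proof}
By extension, Rellich's theorem and connectedness, the Poincar\'e inequality holds on $\Omega$ as a whole. So \Poi{p} with $\Lambda=i$ holds for $r\ge\diam(\Omega)/i$, with a constant depending on $i$, and it must fail on smaller balls. After rescaling we obtain $\Omega_i\ni0$, with $r_i\to0$, and $f_i\in W^{1,p}(\Omega_i)$ such that
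\[
\inf_a\int_{\Omega_i\cap B(0,1)}|f_i-a|=1,\qquad\|\nabla f_i\|_{L^p(\Omega_i\cap B(0,i))}\le1/i.
\]
Choose $a_i\le b_i$ so that, within $B(0,2)$,
\[
|\{f_i<a_i\}|\le c_0\le|\{f_i\le a_i\}|,\qquad|\{f_i>b_i\}|\le c_0\le|\{f_i\ge b_i\}|.
\]
Integrating Lemma \ref{Lem::Clear} in $t$, and using $p>1$, shows that $(f_i-b_i)_+$ and $(a_i-f_i)_+$ have integrals $O(1/i)$ over $\Omega_i\cap B(0,1)$. Hence $b_i-a_i\gtrsim1$ for large $i$.

Divide $[a_i,b_i]$ into $m=\lfloor\sqrt i\rfloor$ equal intervals. One of them, say $(a,b)$, has a preimage of measure $O(m^{-1/2})$ in $B(0,m^{1/(2n)})$. Put $v_i=\min(1,(f_i-a)_+/(b-a))$. Then for every $R$,
\[
\|\nabla v_i\|_{L^p(\Omega_i\cap B(0,R))}\to0,\qquad|\{0<v_i<1\}\cap B(0,R)|\to0.
\]
Along a subsequence, let $w_\nu$ be the weak-$*$ limit of $\1_{\{v_i=\nu\}}$. Then $\int_{B(0,2)}w_\nu\ge c_0$, and the first part of (i) holds. The second part follows from \Den.

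If $\int_{B(x,2r)}w_1<c_0r^n$, then Lemma \ref{Lem::Clear} applies to $v_i$ for large $i$ and gives $|\{v_i>1/2\}\cap B(x,r)|\to0$. Thus $x\notin X_1$. The same argument applies to $1-v_i$, which proves (ii).

For (iii), let $\psi\in C_c^\infty(6B)$ equal $1$ on $5B$, with $|\nabla\psi|\lesssim1/r$. Extend $\psi v_i$ by \eqref{Eqn::Scale} and truncate the extension to $[0,1]$. A subsequence converges in $L^1_{\rm loc}$ to some $W$ with $\|\nabla W\|_{L^p}^p\lesssim r^{n-p}$ and $\int_{5B}|W-\nu|w_\nu=0$ for $\nu=0,1$. Let $x\in B$ and $\delta(x)<\rho\le2r$. By (ii), $W$ takes each of the values $0$ and $1$ on a subset of $B(x,2\rho)$ of measure $\gtrsim\rho^n$. The Poincar\'e inequality on this ball gives $\M(\nabla W)(x)\gtrsim1/\rho$. Therefore $\delta^{-1}\lesssim\M(\nabla W)+r^{-1}$ on $B$, and the maximal theorem gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Hyp}]
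We keep the objects of Proposition \ref{Prop::Split}. For $\theta\ge0$ let
\[
I(\theta)=\sup_{x\in\R^n,\ r>0}r^\theta\fint_{B(x,r)}\delta^{-\theta}.
\]
We know that $I(p)<\infty$. Letting $r\to\infty$ shows that $I(\theta)=\infty$ for $\theta>n$. If $I(\theta)<\infty$, then $\delta^{-\theta}$ is an $A_1$ weight: as $\delta$ is $2$-Lipschitz, on a ball of radius $r$ either $\delta\le5r$ or $\sup\delta\le5\inf\delta$. The reverse H\"older inequality \cite{Gr} then gives $I(\theta')<\infty$ for some $\theta'>\theta$. Consequently
\begin{equation}\label{Eqn::Crit}
\{\theta:I(\theta)<\infty\}=[0,p_*)\qquad\text{with }p<p_*\le n.
\end{equation}
Let $s=k+\sigma$ with $k\ge1$ and $0\le\sigma<1$, let $q>1$, and let $sq=p_*$. Suppose that all functions in $C_c^\infty(\R^n)|_\Omega$ extend in $W^{s,q}$ with a uniform bound. We will show that $I(p_*)<\infty$, contradicting \eqref{Eqn::Crit}.

\smallskip
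\textit{The test function.} Let $O_\nu=\{\dist(\cdot,X_\nu)<\delta/4\}$. Take a Whitney partition of unity $(\theta_l)$ on $\{\delta>0\}$, with $\theta_l$ supported in $B(y_l,\delta(y_l)/100)$. Put $\tilde\delta=\sum_l\delta(y_l)\theta_l$, and let $h$ be the sum of those $\theta_l$ for which $y_l$ is closer to $X_1$ than to $X_0$. Then
\[
\tilde\delta\approx\delta,\qquad|\nabla^l\tilde\delta|\lesssim\delta^{1-l},\qquad|\nabla^lh|\lesssim\delta^{-l},\qquad h=\nu\text{ on }O_\nu.
\]
Fix a ball $B$. Translating and dilating the whole configuration changes no constants, so assume $B=B(0,1)$. We may also assume $\inf_B\delta\le1$, since otherwise $\fint_B\delta^{-\theta}\le1$ for all $\theta$. Let $\psi\in C_c^\infty(4B)$ equal $1$ on $3B$, and let $\zeta$ be smooth with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For small $\eps,\rho>0$ put
\[
\phi=\psi\,\tilde\delta^{\,\eps}\,\zeta(\tilde\delta/\rho),\qquad\Phi=h\phi\in C_c^\infty(\R^n).
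\]
All constants below are independent of $B$, $\eps$ and $\rho$.

\smallskip
\textit{The upper bound.} By Proposition \ref{Prop::Split}(i), for large $i$ we have $\Omega_i\cap\supp\phi\subset O_0\cup O_1$. So no derivative falls on $h$ there, and $\nabla^k\Phi=g:=h\nabla^k\phi$ on $\Omega_i$. Since $k\ge1$, each term of $g$ contains a derivative of one of the three factors of $\phi$. As $\delta\lesssim1$ on $4B$,
\[
|g|+\delta|\nabla g|\lesssim\big(\eps+\delta+\1_{\{\delta\le C\rho\}}\big)\,\delta^{\eps-k}\,\1_{4B}.
\]
It follows, with a larger $C$, that
\[
[\Phi]^q_{s,q,\Omega_i}\lesssim\mathcal R:=\int_{4B}\big(\eps^q+\delta^q+\1_{\{\delta\le C\rho\}}\big)\,\delta^{\eps q-p_*}.
\]
For $\sigma=0$ this is immediate. For $\sigma>0$, use the bound on $\nabla g$ for the pairs with $|x-y|<\frac14\max(\delta(x),\delta(y))$, and the bound on $g$ for the other pairs. Now apply our assumption to $\Phi((\cdot-x_i)/r_i)$ and rescale. The terms of order less than $s$ acquire positive powers of $r_i$. We obtain $U_i\in W^{s,q}(\R^n)$ with
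\begin{equation}\label{Eqn::Up}
U_i=\Phi\text{ on }\Omega_i,\qquad\limsup_{i\to\infty}\,[U_i]^q_{s,q,\R^n}\lesssim\mathcal R.
\end{equation}

\smallskip
\textit{The lower bound.} Let $U^\sharp(x)=\sup_{r>0}r^{-s}\inf_{P\in\Pc_k}\fint_{B(x,r)}|U-P|$. By the Poincar\'e and H\"older inequalities on balls,
\[
U^\sharp\lesssim\M(\nabla^kU)\quad\text{if }\sigma=0,\qquad
U^\sharp(x)^q\lesssim\int\frac{|\nabla^kU(y)-\nabla^kU(x)|^q}{|x-y|^{n+\sigma q}}\,dy\quad\text{if }\sigma>0.
\]
In both cases $\|U^\sharp\|_{L^q}\lesssim[U]_{s,q,\R^n}$.

Let $x\in B$ with $0<\delta(x)\le1$, and put $B_x=B(x,2\delta(x))\subset3B$. By Proposition \ref{Prop::Split}(iii), the part of $B_x$ where $\delta\le c_1\delta(x)$ has measure $\lesssim c_1^p|B_x|$. Fix $c_1$ small. Then parts (i) and (ii) show that the open sets
\[
G_\nu=B_x\cap O_\nu\cap\{\delta>c_1\delta(x)\}
\]
satisfy $|\Omega_i\cap G_\nu|\gtrsim|B_x|$ for large $i$. Assume also that $\delta(x)\ge C_1\rho$, with $C_1$ large. Then $U_i=0$ on $\Omega_i\cap G_0$ and $U_i\gtrsim\delta(x)^\eps$ on $\Omega_i\cap G_1$. For $P\in\Pc_k$, the Remez inequality on the first set gives $\sup_{B_x}|P|\lesssim\fint_{B_x}|U_i-P|$. The second set then gives $\delta(x)^\eps\lesssim\fint_{B_x}|U_i-P|$. Therefore $\liminf_iU_i^\sharp(x)\gtrsim\delta(x)^{\eps-s}$. By Fatou's lemma and \eqref{Eqn::Up},
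\[
\int_{B\cap\{C_1\rho\le\delta\le1\}}\delta^{\eps q-p_*}\lesssim\mathcal R.
\]

\smallskip
\textit{Conclusion.} By \eqref{Eqn::Crit}, $I(p_*-\eps q)$ and $I(p_*-1)$ are finite. Let $\rho\to0$, use $\delta^{q+\eps q}\lesssim\delta$ on $4B$, and take the supremum over $B$. This yields
\[
I(p_*-\eps q)\le C\eps^qI(p_*-\eps q)+CI(p_*-1)+C.
\]
For small $\eps$ the first term on the right can be absorbed. Letting $\eps\to0$, Fatou's lemma gives $I(p_*)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Main}]
Proposition \ref{Prop::Suff} gives (d)$\Rightarrow$(a), and the operator \eqref{Eqn::E} depends only on $\Omega$. Clearly (a) implies (b) and (c). Either of (b) and (c) makes $\Omega$ a $W^{1,p}$-extension domain, so \Den{} holds. If \Poi{p} failed, Theorem \ref{Thm::Hyp} would contradict (b) at $s=p_*/p$, and (c) at $q=p_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::Der}]
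One direction is Proposition \ref{Prop::Suff}. Conversely, \eqref{Eqn::Der} for $\Fs^1_{p_02}$ makes $\Omega$ a $W^{1,p_0}$-extension domain, so \Den{} holds. Suppose \Poi{p_0} fails. Take $p_*>p_0$ from Theorem \ref{Thm::Hyp}, and choose $1<s<2$ and $p>p_0$ with $sp=p_*$.

Apply \eqref{Eqn::Der} for $\Bs^s_{pp}$ and $m=1$ to $f\in C_c^\infty(\R^n)|_\Omega$. The embedding $\Bs^s_{pp}(\Omega)\hookrightarrow\Bs^{s-1}_{pp}(\Omega)$ is compact, so by Ehrling's lemma the term $\alpha=0$ may be replaced by $\|f\|_{L^p(\Omega)}$. The last assertion of Proposition \ref{Prop::E}, applied to $\nabla f$, then gives $\|f\|_{\Bs^s_{pp}(\Omega)}\lesssim\|f\|_{W^{s,p}(\Omega)}$. This contradicts Theorem \ref{Thm::Hyp}.
\end{proof}

\subsection{The endpoint}
The two domains of Theorem \ref{Thm::End} are obtained by removing many triangles from a rectangle. In $\Omega'$ their tips lie on a line, and in $\Omega$ on a slightly stepped curve. Let
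\[
\Sigma=(-10,10)^2,\qquad T=\{|x_1|\le x_2\le1\},\qquad T^*=\{|x_1|<2x_2<4\}\subset B(0,5).
\]
Let $K\ge100$ be an absolute constant, to be fixed in Lemma \ref{Lem::Fill}. A \textit{configuration} is a finite set $V\subset(-1,1)^2$ of tips, with sizes $0<\ell_v\le1$, such that
\begin{equation}\label{Eqn::Conf}
|v_1-v_1'|\ge K\min(\ell_v,\ell_{v'}),\qquad|v_2-v_2'|\le|v_1-v_1'|/10\qquad(v\ne v').
\end{equation}
It is \textit{flat} if all $v_2$ vanish. Put $T_v=v+\ell_vT$, $T_v^*=v+\ell_vT^*$ and $\Sigma_V=\Sigma\setminus\bigcup_vT_v$. Since $\dist(v',T_v^*)\ge(|v_1-v_1'|-2|v_2-v_2'|)/\sqrt5$, we have
\begin{equation}\label{Eqn::Sep}
\dist\big(B(v',5\ell_{v'}),T^*_v\big)\ge|v_1-v_1'|/4\qquad\text{if }v'\ne v\text{ and }\ell_{v'}\le\ell_v.
\end{equation}
In particular the $T_v^*$ are disjoint and $\Sigma_V$ is a Lipschitz domain. The constants below do not depend on $V$.

\begin{lemma}\label{Lem::Fill}
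If $K$ is large enough, there are linear extension operators $F_k:W^{k,1}(\Sigma_V)\to W^{k,1}(\Sigma)$ such that:
\begin{enumerate}[(i)]
\item $\int_{T_v}|\nabla F_1f|\lesssim\int_{T_v^*\setminus T_v}|\nabla f|$ for each $v\in V$.
\item If $V$ is flat, then $\int_\Sigma|\nabla^kF_kf|\le C_k\int_{\Sigma_V}|\nabla^kf|$ for every $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\ge2$ we need only treat flat $V$, since otherwise Stein's operator will do. We fill each triangle separately, and rescale it to $T$. The collar $A=T^*\setminus T$ is the union of the Lipschitz polygons $A_\pm=A\cap(\{\pm x_1>0\}\cup\{x_2>1\})$. Let $e=\int_A|\nabla^kf|$. Choose $P\in\Pc_{k-1}$ so that the derivatives of $f-P$ of order less than $k$ have mean zero on $A_+\cap A_-$. Let $f_\pm$ be the Stein extension of $(f-P)|_{A_\pm}$, so that $\|f_\pm\|_{W^{k,1}(\R^2)}\lesssim e$, and put $w=f_+-f_-$.

Let $\chi\in C^\infty(\R^2\setminus\{0\})$ be homogeneous of degree $0$, with $\chi=1$ where $x_1\ge x_2>0$ and $\chi=0$ where $-x_1\ge x_2>0$. On $T^*$ define $F_kf=P+f_-+\chi w$. This equals $f$ on $A$, and
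\begin{equation}\label{Eqn::Leib}
\int_{T^*}|\nabla^kF_kf|\lesssim e+\sum_{l<k}\int_{T^*}|\nabla^lw|\,|x|^{l-k}.
\end{equation}
If the right side is finite for each triangle, then $F_kf\in W^{k,1}(\Sigma\setminus V)=W^{k,1}(\Sigma)$. Hardy's inequality $\int_{\R^2}|g|/|x|\le\int_{\R^2}|\nabla g|$ bounds the term $l=k-1$ by $Ce$. This proves (i).

Let $k\ge2$. On planar Lipschitz domains $W^{k,1}$ embeds into $C^{k-2}$ up to the boundary, so $\nabla^lw(0)=0$ for $l\le k-2$. Integration along rays from $0$ then bounds the terms $l<k-2$ of \eqref{Eqn::Leib} by the term $l=k-2$. To treat that term, fix $\kappa\in C_c^\infty(1,2)$ with $\int\kappa=1$ and $\int y\kappa(y)\,dy=0$, and put
\[
L_t^\pm g=\int\kappa(y)\,(g-x_2\partial_2g)(\pm ty,t)\,dy,\qquad
H_v(g)=\int_0^{\ell_v}\big|(L_t^+-L_t^-)\,g(v+\cdot)\big|\,\frac{dt}t.
\]
For affine $g$ we have $L_t^\pm g=g(0)$. For $0<t<1$, $L_t^\pm g$ depends only on $g|_{A_\pm}$, and
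\[
\sup_{|x_1|<2t}|g(x_1,t)-L_t^\pm g|\lesssim\int_{-2t}^{2t}|\nabla g(y,t)|\,dy.
\]
Apply this to $g=\partial^\alpha f_\pm$ with $|\alpha|=k-2$, integrate against $dt/t$, and use Hardy's inequality again. Since $w=0$ on $T^*\cap\{x_2>1\}$, we obtain after scaling back
\begin{equation}\label{Eqn::Fill}
\int_{T_v}|\nabla^kF_kf|\le C_k\int_{T_v^*\setminus T_v}|\nabla^kf|+C_k\sum_{|\alpha|=k-2}H_v(\partial^\alpha f).
\end{equation}
It remains to show that $\sum_vH_v(g)\lesssim\int_{\Sigma_V}|\nabla^2g|$ for $g\in W^{2,1}(\Sigma_V)$.

First let $g\in W^{2,1}(\Sigma)$, and use coordinates centered at $v$. We have $\partial_2(g-x_2\partial_2g)=-x_2\partial_2^2g$. This and the moment conditions on $\kappa$ give
\[
|L_t^\pm g-L_{-t}^\mp g|\lesssim\frac1t\int_{\{t<|x_1|<2t,\ |x_2|<t\}}|x_2||\nabla^2g|,\qquad
|L^+_{-t}g-L^-_{-t}g|\lesssim t\int_{-2t}^{2t}|\nabla^2g(y,-t)|\,dy.
\]
Because $V$ is flat, it follows that $H_v(g)\lesssim\int\mu_v|\nabla^2g|$, where
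\[
\mu_v(x)=\1_{\{|x_1-v_1|<-2x_2<2\ell_v\}}+\frac{|x_2|}{|x_1-v_1|}\1_{\{|x_2|<|x_1-v_1|<2\ell_v\}}.
\]
By \eqref{Eqn::Conf}, for given $x_1$ and $\rho$ at most one $v$ satisfies $|x_1-v_1|\le2\rho\le4\ell_v$. Summing over dyadic $\rho\ge|x_2|$ gives $\sum_v\mu_v\lesssim1$. If $x\in T_{v'}$ and $\mu_v(x)\ne0$, then $v\ne v'$ and $x\in B(v,5\ell_v)$. So $\ell_v>\ell_{v'}$ by \eqref{Eqn::Sep}, and $|x_1-v_1|\ge(K-1)x_2$. Hence $\sum_v\mu_v\lesssim1/K$ on the triangles, and
\[
\sum_vH_v(g)\le C\int_{\Sigma_V}|\nabla^2g|+\frac CK\sum_v\int_{T_v}|\nabla^2g|.
\]

Now let $g\in W^{2,1}(\Sigma_V)$. It has some extension to $W^{2,1}(\Sigma)$, so $\sum_vH_v(g)<\infty$ and $F_2g\in W^{2,1}(\Sigma)$. Apply the last inequality to $F_2g$ and insert \eqref{Eqn::Fill} with $k=2$. For $K$ large, the term $CK^{-1}\sum_vH_v(g)$ is absorbed, and the required bound follows.
\end{proof}

\begin{lemma}\label{Lem::Step}
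For each large integer $J$ there is a configuration $V_J$ such that, with $\gamma=(\log J)^{-1/2}$,
\begin{equation}\label{Eqn::Slope}
|v_2|\le\gamma,\qquad|v_2-v_2'|\lesssim\gamma|v_1-v_1'|.
\end{equation}
Moreover, for each $k\ge2$ there is an $f$ with $\|f\|_{W^{k,1}(\Sigma_{V_J})}\le C_k$ all of whose extensions $F\in W^{k,1}(\Sigma)$ satisfy $\sum_v\int_{T_v}|\nabla^kF|\ge c_k\sqrt{\log J}-C_k$.
\end{lemma}
\begin{proof}
\textit{The configuration.} Let $\eps=\gamma/J$ and $\ell_j=2^{-j}/K$ for $1\le j\le J$. Let $D_j$ consist of the $2^j$ odd multiples of $2^{-j}$ in $(-1,1)$. Discard $a\in D_j$ if $\dist(a,D_i)<\ell_i/J$ for some $i<j$. At most $\sum_{i<j}2^i2^{j+1}\ell_i/J\le2^{j+1}/K$ points are discarded, so at least half remain.

Fix $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1/2)$, and put $\Theta=\1_{\{x_1>0\}}\phi$. Start from $U_0(x)=x_2$. Given $U_{j-1}$, the tips of level $j$ are its zeros on the lines $\{x_1=a\}$, where $a$ runs over the remaining points of $D_j$. They have size $\ell_j$. Set
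\[
U_j=U_{j-1}-g_j,\qquad g_j=\eps\ell_j\sum_{v\text{ of level }j}\Theta\big((\cdot-v)/\ell_j\big).
\]
Then $0\le g_j\le\eps\ell_j$, and $g_j$ jumps only across vertical segments through the tips of level $j$. Off these segments $|\nabla^lg_j|\lesssim\eps\ell_j^{1-l}$, so that $|\nabla U_j-(0,1)|\lesssim\gamma$. Thus each of the lines above contains exactly one zero. Every tip satisfies $v_2=\sum_{i=1}^Jg_i(v)$, because $g_i(v)=0$ when $i$ is at least the level of $v$. In particular $|v_2|\le\eps$.

Given tips $v\ne v'$, let $i_0$ be the least level of a tip whose abscissa lies in the closed interval between $v_1$ and $v_1'$. The discarding rule and the spacing of $D_{i_0}$ give $|v_1-v_1'|\ge\ell_{i_0}/J$. For $i<i_0$ the function $g_i$ is smooth on $[v,v']$. Hence $|v_2-v_2'|\le CJ\eps|v-v'|+2\eps\ell_{i_0}\lesssim\gamma|v-v'|$. For large $J$ this proves \eqref{Eqn::Slope} and \eqref{Eqn::Conf}. Note that $\sum_v\ell_v\approx J$.

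\smallskip
\textit{The upper bound.} Let $\beta=\eps\ell_J/2$. Let $\Psi$ be smooth and zero on $(-\infty,\beta]$, with $\Psi^{(k)}\ge0$ supported in $[\beta,2\beta]$ and of integral $1$. Put $f=\Psi(U_J)$. Near the ray below a tip of level $j$ we have $U_J\le U_{j-1}<\beta$, so $f=0$ there. The rest of the jump segment lies in the triangle. Thus $f$ is smooth on $\Sigma_{V_J}$.

Outside the balls $B(v,\ell_v)$ we have $U_J=x_2$. At any other point, let $\ell$ be the least radius of such a ball containing it. Then $|U_J|\lesssim\ell$, and $|\nabla^lU_J|\lesssim\eps\ell^{1-l}$ for $l\ge2$. Since $|\Psi^{(i)}(y)|\le|y|^{k-1-i}$ for $i<k$, the chain rule gives
\[
|\nabla^mf|\lesssim1\quad(m<k),\qquad|\nabla^kf|\lesssim\Psi^{(k)}(U_J)+\eps\sum_v\ell_v^{-1}\1_{B(v,\ell_v)}.
\]
As $\partial_2U_J\ge1/2$, the first term has integral at most $2$ on almost every vertical line. The second has integral $\lesssim\eps J\le1$. So $\|f\|_{W^{k,1}(\Sigma_{V_J})}\le C_k$.

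\smallskip
\textit{The lower bound.} Fix a tip $v$ of level $j$, center the coordinates at $v$, and write $\ell=\ell_j$. By \eqref{Eqn::Sep}, $U_J=U_{j-1}-\eps\ell\,\Theta(\cdot/\ell)$ on $T_v^*$. Let $8\eps\ell<t<\ell/5$. On the segment $\{|x_1|<2t,\ x_2=t\}$ we have $U_{j-1}\ge t/2$, and so $U_{j-1}-\eps\ell-2\beta\ge t/4$. Hence $G=F-\Psi(U_{j-1})$ vanishes for $-2t<x_1<-t$, while $|G|\gtrsim\eps\ell t^{k-2}$ for $t<x_1<2t$. By Taylor's formula, for almost every such $t$,
\[
\int_{-t}^t|\partial_1^kG(x_1,t)|\,dx_1\gtrsim\frac{\eps\ell}t.
\]
On these segments $\Psi^{(k)}(U_{j-1})=0$, so the chain rule gives $|\nabla^k(\Psi(U_{j-1}))|\lesssim\eps/\ell$. Integrating in $t$, we get $\int_{T_v}|\nabla^kF|\ge\eps\ell_v(c_k\log(1/\eps)-C_k)$. Now sum over $v$, using $\eps J=\gamma$ and $1/\eps\ge J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm::End}]
Let $R=(0,1)\times(-1,1)$ and $\iota_J(x)=(2^{-J},0)+2^{-J}x/100$, for $J\ge J_0$ with $J_0$ large. The squares $\iota_J(\Sigma)\subset R$ have disjoint closures. Let $\Omega$ be $R$ with all triangles $\iota_J(T_v)$, $v\in V_J$, removed. Define $\Omega'$ in the same way from the flat configurations obtained by replacing each $v$ with $(v_1,0)$.

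By \eqref{Eqn::Sep}, \eqref{Eqn::Slope}, Lipschitz extension and mollification, there is a $G_J\in C_c^\infty(\Sigma)$ with $G_J=v_2$ on each $T_v$ and $|\nabla G_J|\lesssim(\log J)^{-1/2}$. Transplant the shear $x\mapsto(x_1,x_2-G_J(x))$ to $\iota_J(\Sigma)$, and use the identity elsewhere. Since these gradients tend to $0$, the result is a $C^1$ diffeomorphism of $\R^2$ taking $\Omega$ onto $\Omega'$.

Filling all triangles by Lemma \ref{Lem::Fill} gives bounded linear extensions $W^{1,1}(\Omega)\to W^{1,1}(R)$ and $W^{k,1}(\Omega')\to W^{k,1}(R)$; the lower derivatives are controlled by the Poincar\'e inequality on $R$. We then apply Stein's operator for $R$.

Next we check \Den{} and \Poi{1}. The argument is the same for both domains. The exterior of a triangle is a uniform domain, so it satisfies \Poi{1} with some dilation constant $\Lambda_0\ge1$ (see \cite{BS}). Let $B$ be centered in $\Omega$, with radius $r\le3$, and call a triangle large if its size exceeds $\Lambda_0r$. By \eqref{Eqn::Sep} at most one large triangle meets $\Lambda_0B$, and if one does, then $\Lambda_0B\subset R$. The other triangles that meet $\Lambda_0B$ have disjoint collars contained in $\Omega\cap11\Lambda_0B$. Fill them by Lemma \ref{Lem::Fill}(i), and apply the Poincar\'e inequality of the convex set $R\cap B$, or of the exterior of the large triangle. This gives
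\[
\inf_a\int_{\Omega\cap B}|f-a|\lesssim r\int_{\Omega\cap11\Lambda_0B}|\nabla f|.
\]
Since $|T|\le|T^*\setminus T|$, the same collars show that $|\Omega\cap11\Lambda_0B|\gtrsim r^2$. Thus \Den{} and \Poi{1} hold. By H\"older's inequality and Theorem \ref{Thm::Main}, all cases $p>1$ follow.

Finally, let $k\ge2$. Multiply the function of Lemma \ref{Lem::Step} by a fixed cutoff in $C_c^\infty(\Sigma)$ that equals $1$ on $(-6,6)^2$, and transplant it by $\iota_J$. The resulting function has $W^{k,1}(\Omega)$ norm $\lesssim2^{J(k-2)}$. For large $J$, each of its extensions has norm $\gtrsim2^{J(k-2)}\sqrt{\log J}$. So $\Omega$ is not a $W^{k,1}$-extension domain.
\end{proof}

\section{Further Open Questions}

We have treated only bounded domains, and Theorem \ref{Thm::Der} says nothing about $s<m$. We also do not know whether its restriction $q\ge p_0$ in the $\Fs$-case is needed.

Theorem \ref{Thm::End} rules out a bi-Lipschitz invariant description at $p=1$, but it does not supply another one. It also leaves open whether separate extension operators can be merged there, as they can for $p>1$.

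\begin{ques}
Suppose $\Omega$ is a $W^{k,p}$-extension domain for all $k\ge1$ and $1\le p\le\infty$. Is there a single linear extension operator that is bounded on all these spaces, including those with $p=1$?
\end{ques}

In \cite[Section 4]{Ya} it is asked whether, on Lipschitz domains, $f$ and the pure derivatives $\partial_a^mf$ already control the left side of \eqref{Eqn::Der}. They do: apply \eqref{Eqn::Der} with $(n+1)m$ in place of $m$. The terms with $|\alpha|\le nm$ are bounded by $\|f\|_{\As^{s-m,\tau}_{pq}(\Omega)}$, and every other $\partial^\alpha$ contains a factor $\partial_a^m$. This argument may pass through negative smoothness, so it does not settle the following.

\begin{ques}
Under \Den{} and \Poi{p_0}, do $f$ and its pure derivatives of order $m$ control the left side of \eqref{Eqn::Der} in the whole range $s>m$ of Theorem \ref{Thm::Der}?
\end{ques}

\end{document}
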